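# The extended Harris criterion for dependent percolation on hierarchical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study level sets of a hierarchical Gaussian field with covariance $r^{-a}$, perturbed by arbitrary i.i.d. noise, on the hierarchical lattice generated by a finite seed graph. Renormalization acts here on a space of functions, and we analyze it without any small parameter. The critical orbit always converges, either to the Bernoulli fixed point, with correlation-length exponent $\nu_0$, or to a long-range fixed point, with exponent $2/a$. For every seed we prove the Weinrib–Halperin criterion: correlations are relevant if $a\nu_0<2$, and weak correlations are irrelevant if $a\nu_0>2$. On diamond lattices the criterion holds at every strength, the long-range fixed point is unique and attracts all critical models, and the case $a\nu_0=2$ has a logarithmic correction. For some other seeds the criterion fails at strong disorder. We also prove that the exponents $\alpha_1$ and $\beta$ exist and satisfy $\beta=\alpha_1\nu$.

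*Keywords and phrases.* Hierarchical graphs, dependent percolation, Harris criterion, renormalization, universality.

MSC 2010: 60K35, 82B43, 82B28, 60G15.

## 1 Introduction

Many percolation models of current interest have slowly decaying correlations. Weinrib and Halperin [17, 16], extending a criterion of Harris [9], predicted their effect on the phase transition. Suppose that correlations decay like $r^{-a}$, and let $\nu_0$ be the correlation-length exponent of independent percolation. If $a\nu_0>2$, the critical behavior should not change. If $a\nu_0<2$, renormalization should lead to a new fixed point, with $\nu=2/a$.

Their derivation is perturbative. The value $2/a$ has since been proved in an integrable model, but the crossover at $a\nu_0=2$ and the attraction to the new fixed point have remained predictions.

Alves, Baldasso, Moreira and Teixeira [1] developed the theory of Bernoulli percolation on general hierarchical lattices, where renormalization is the iteration of one polynomial. Their Open Problem 6 asks for tractable versions of strongly dependent models on these lattices, and for the effect of the dependence near criticality. We answer this for Gaussian level sets, and obtain a proof of the Weinrib–Halperin picture in this setting. We make no claim about $\mathbb Z^d$.

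### 1.1 Notation and main results

Let $G_1$ be a finite connected oriented graph, the *seed*, with $N$ edges and terminals $a_1,b_1$. As in [1], we assume:

> **(H)** The terminals are at distance $L\ge2$ and are joined by two edge-disjoint paths.

The graph $G_k$ is obtained from a single edge by $k$ rounds of substituting the seed for every edge. Let $C_k$ be the event that its terminals are joined by an open path. Paths ignore the orientation.

Let $f(p)$ be the probability of $C_1$ under Bernoulli percolation. By [1, Section 3], $f$ has a unique fixed point $p_\star\in(0,1)$, with $\zeta=f'(p_\star)>1$, and $f'(0)=f'(1)=0$. The Bernoulli exponent is $\nu_0=\log L/\log\zeta$.

Fix $a>0$ and a *disorder strength* $\tau>0$. Let $X$ be the centered Gaussian field on the edges with
$$\mathbb E[X_eX_{e'}]=(L^j)^{-a},$$
where $j$ is the least integer such that $e,e'$ lie in a common copy of $G_j$ in the construction. This is the hierarchical version of the Gaussian free field. Let $(\eta_e)$ be i.i.d. real variables, independent of $X$, with an **arbitrary** law, possibly a point mass. Under $\mathbb P_\ell$,
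$$e\text{ is open}\iff \eta_e\le \ell+\tau X_e .$$

**Convergence of the renormalization flow.** Conditional crossing probabilities evolve under a nonlinear integral operator. Theorem 3.1 shows that every orbit converges.

**Near-critical scaling.** Theorem 4.1 shows that there is a unique critical level $\ell_c$ and that crossing probabilities have a near-critical scaling limit. Either the model is *short-range*, with exponent $\nu_0$ and the scaling function of Bernoulli percolation, or it is *long-range*, with exponent $2/a$.

**The extended Harris criterion.** By Theorem 5.1, for every seed, the model is long-range whenever $a\nu_0<2$. It is short-range if $a\nu_0>2$, the noise is atomless and $\tau$ is small. Theorem 5.2 shows that, for some seeds, the smallness of $\tau$ cannot be dropped.

**Universality.** A *diamond* is a seed made of $M\ge2$ parallel paths of length $L\geq2$. For diamonds, Theorem 6.1 shows that, for every $\tau$ and every noise, the correlation length satisfies
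$$\xi(\ell)\asymp\begin{cases}|\ell-\ell_c|^{-2/a},& a\nu_0<2,\\[2pt] |\ell-\ell_c|^{-\nu_0}\,\big|\log|\ell-\ell_c|\big|^{\nu_0/2},& a\nu_0=2,\\[2pt] |\ell-\ell_c|^{-\nu_0},& a\nu_0>2.\end{cases}$$
In the first case there is exactly one long-range fixed point. It has one expanding direction, and the scaling function depends only on $M$, $L$ and $a$.

**Scaling relation.** Theorem 7.1 shows that there is no percolation at $\ell_c$, that the one-arm exponent $\alpha_1$ exists, and that $\theta(\ell)=(\ell-\ell_c)^{\beta+o(1)}$ with $\beta=\alpha_1\nu$. If $\int_0^1f>1/2$, then $\beta\to\infty$ as $a\to0$.

### 1.2 Historical remarks

Bernoulli percolation on these lattices is studied in [8, 1, 14]. The Harris criterion for independent disorder in spin systems on diamonds goes back to Derrida and Gardner [4]. Berger and Toninelli [2] studied a hierarchical pinning model in an environment with hierarchical Gaussian correlations.

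The closest rigorous result in percolation is due to Drewitz, Prévost and Rodriguez [5]. They proved $\nu=2/a$, in a range of $a$, for the Gaussian free field on metric graphs, using exact formulas specific to that model. Muirhead and Severo [13] gave a lower bound on $\nu$ for planar Gaussian fields. The crossover to short-range behavior is posed as a challenge in [3].

The exponent $\beta$ is disputed, see [12]. One prediction is that it keeps its Bernoulli value. Another is that it equals $1$ for small $a$, as on metric graphs [3]. Theorem 7.1 shows that neither holds in general on hierarchical lattices.

The Lyapunov function of Section 3 has the form used for symmetric neural networks [11]. A gradient structure for a different hierarchical renormalization appears in Felder [6]. Our convergence argument follows the idea of Hale and Raugel [7] for gradient systems with one-dimensional kernels. The matrices and the gluing argument of Section 7 adapt those of [1].

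### 1.3 Organization of the paper

Section 2 introduces the renormalization map, and Section 3 proves that its orbits converge. Section 4 treats near-critical scaling, Section 5 the criterion, Section 6 diamonds, and Section 7 the infinite cluster. Section 8 lists open problems. The classical facts (A1)–(A5) that we use are stated in the appendix.

## 2 Notation

Set
$$\lambda=L^{a/2},\qquad \sigma=\sqrt{1-\lambda^{-2}}.$$
Then $a\nu_0<2$ if and only if $\lambda<\zeta$, and $a\nu_0=2$ if and only if $\lambda=\zeta$.

A word $w$ of length $k-j$ in the edges of the seed labels a copy of $G_j$ in $G_k$, called a *block of level $j$*. A block is *crossed* if its terminals are joined by an open path inside it. With independent standard Gaussians $Z_w$, put
$$X_\varnothing=Z_\varnothing,\qquad X_{we}=X_w/\lambda+\sigma Z_{we}.$$
On words of length $k$ this gives the field of Section 1.1.

Let $\pi$ be the standard Gaussian measure. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\pi)$, $\|\cdot\|_q$ for the norm of $L^q(\pi)$, and $\bar g=\int g\,d\pi$. With $Z$ standard Gaussian, define
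$$Pg(x)=\mathbb E\,g(x/\lambda+\sigma Z).$$

Let $V_k(x)=\mathbb P_\ell(C_k\mid X_\varnothing=x)$ and $F_k=PV_k$. We add a superscript $\ell$ when needed. Thus $V_0(x)=\mathbb P(\eta\le\ell+\tau x)$ and $\mathbb P_\ell(C_k)=\bar F_k$. Given $X_\varnothing=x$, the $N$ blocks of level $k$ in $G_{k+1}$ are crossed independently, with probability $F_k(x)$. Hence $V_{k+1}=f(F_k)$, and
$$F_{k+1}=\mathcal RF_k,\qquad \mathcal RF:=P\big(f(F)\big).$$

Each $F_k$ is a distribution function with bounded derivatives of all orders, and $F_k'>0$. Since $P[g(\cdot+y)]=(Pg)(\cdot+\lambda y)$, a change of level is a translation:
$$F_k^{\ell+y\delta_k}=F_k^\ell(\cdot+y),\qquad \delta_k:=\tau\lambda^{-k-1}.\tag{2.1}$$

Let $\mathcal M$ be the set of nondecreasing functions from $\mathbb R$ to $[0,1]$. It is compact in $L^2(\pi)$ by Helly's theorem, and $\mathcal R$ preserves it. Convergence in $\mathcal M$ to a continuous limit is locally uniform. It is uniform if the limit is also a distribution function.

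Extend $f$ from $[0,1]$ to a smooth compactly supported function, so that $\mathcal R$ acts on all of $L^2(\pi)$.

**Lemma 2.1.** *The map $\mathcal R$ is $C^1$ on $L^2(\pi)$, with $D\mathcal R(F)g=P(f'(F)g)$. With $\gamma=(\lambda^2-1)/(\lambda^2+1)$,*
$$\|D\mathcal R(F)-D\mathcal R(G)\|\le C\|F-G\|^\gamma .$$
*In particular, $\mathcal R(F+g)=\mathcal RF+D\mathcal R(F)g+O(\|g\|^{1+\gamma})$.*

*Proof.* By (A1), $P$ maps $L^q$ to $L^2$ for $1/q=1/2+\gamma/2$. Since $|f'(u)-f'(v)|\le C|u-v|^\gamma$, Hölder's inequality gives
$$\|P((f'(F)-f'(G))g)\|\le\|f'(F)-f'(G)\|_{2/\gamma}\|g\|\le C\|F-G\|^\gamma\|g\|.$$
Now use $\mathcal R(F+g)-\mathcal RF=\int_0^1P(f'(F+tg)g)\,dt$. ∎

The derivative vanishes at the constants $0$ and $1$. Each of them therefore attracts a neighborhood at a geometric rate, and their basins are open.

Let $\mathcal C$ be the set of $F\in\mathcal M$ that lie in neither basin. It is compact and invariant, and the only constant in it is $p_\star$. Call $\ell$ *critical* if $F_0^\ell\in\mathcal C$. The continuous curve $\ell\mapsto F_0^\ell$ runs from $0$ to $1$, so a critical level exists.

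Finally, let $\Psi_0:\mathbb R\to(0,1)$ be the Bernoulli scaling function of [1, Section 9]. It is the smooth increasing bijection with
$$\Psi_0(\zeta t)=f(\Psi_0(t)),\qquad \Psi_0(0)=p_\star,\qquad \Psi_0'(0)=1.$$

## 3 Convergence of the renormalization flow

A *long-range fixed point* is a distribution function $F$ with $\mathcal RF=F$.

**Theorem 3.1.** *For every $F_0\in\mathcal M$, the sequence $F_k=\mathcal R^kF_0$ converges in $L^2(\pi)$. Its limit is $0$, $1$, $p_\star$, or a long-range fixed point.*

The proof rests on the fact that $P$ is self-adjoint and positive. Write $|g|_P^2=\langle g,Pg\rangle$, so that $\|Pg\|\le|g|_P\le\|g\|$. With $\hat f(p)=\int_0^pf$, define the Lipschitz functional
$$\mathcal J(V)=\tfrac12|V|_P^2-\int\hat f(PV)\,d\pi,\qquad V\in\mathcal M .$$

**Lemma 3.2.** *For $U,V\in\mathcal M$ and $V^+=f(PV)$,*
$$\mathcal J(U)\le\mathcal J(V)+\tfrac12|U-V^+|_P^2-\tfrac12|V-V^+|_P^2 .\tag{3.1}$$

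*Proof.* Since $\hat f$ is convex on $[0,1]$, we have $\int\hat f(PU)\,d\pi\ge\int\hat f(PV)\,d\pi+\langle V^+,P(U-V)\rangle$. Substitute this in $\mathcal J(U)$ and complete the squares. ∎

*Proof of Theorem 3.1.* Let $F\in\mathcal M$ be a nonconstant fixed point. Its limits at $\pm\infty$ are fixed by $f$. Since $\int(f(F)-F)\,d\pi=0$, it takes values on both sides of $p_\star$. So $F$ is a distribution function, and only convergence remains to be proved.

Put $V_{k+1}=f(F_k)$, so that $F_k=PV_k$ for $k\ge1$. Taking $U=V^+$ in (3.1) shows that $\mathcal J(V_k)$ decreases to a limit $\mathcal J_\infty$. It also shows that $\Delta_k=\mathcal J(V_k)-\mathcal J_\infty$ satisfies
$$\|F_{k+1}-F_k\|^2\le2(\Delta_k-\Delta_{k+1}).\tag{3.2}$$
The set $\Omega$ of limit points is therefore compact and connected. It consists of fixed points $F$ with $\mathcal J(f(F))=\mathcal J_\infty$.

Suppose that $\Omega$ has more than one point, and take $F\in\Omega$. Then $0<F<1$, so $f'(F)>0$. The operator $A=D\mathcal R(F)$ is compact, and its eigenvalues are simple by (A2). As $F$ is not an isolated fixed point, $\ker(I-A)$ is spanned by one nonzero vector $g$.

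Let $\Pi$ be the orthogonal projection onto the range of $I-A$. By the inverse function theorem,
$$G\mapsto\big(\Pi(G-\mathcal RG),\ \langle G-F,g\rangle\big)$$
is a $C^1$ chart near $F$. The first coordinate vanishes on a curve, which contains all the nearby fixed points. Every $G$ near $F$ is within $C\|G-\mathcal RG\|$ of the point of the curve with the same second coordinate.

Being connected, $\Omega$ contains an arc of this curve. Let $F^*$ be an interior point of that arc. In a small ball $B$ around $F^*$ we then have
$$\operatorname{dist}(G,\Omega)\le C\|G-\mathcal RG\|.$$

Suppose $F_k\in B$, and let $\tilde F$ be a point of $\Omega$ closest to $F_k$. Apply (3.1) with $V=V^+=f(\tilde F)$ and $U=V_{k+1}$. Together with (3.2), this gives
$$\Delta_{k+1}\le\tfrac12\|f(F_k)-f(\tilde F)\|^2\le C\|F_{k+1}-F_k\|^2\le 2C(\Delta_k-\Delta_{k+1}).$$
So $\Delta_k$ decays geometrically while the orbit is in $B$. By (3.2), a stay in $B$ that starts at time $k$ has total length at most $C\sqrt{\Delta_k}$.

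Choose $k$ large, with $F_k$ very close to $F^*$. The orbit then never leaves $B$, has finite length, and converges. This is a contradiction. ∎

## 4 Near-critical scaling

At a critical level $\ell_c$, define the *critical window*
$$W_k=\Big(\tfrac{d}{d\ell}\mathbb P_\ell(C_k)\big|_{\ell=\ell_c}\Big)^{-1}.$$
In this section $F_k=F_k^{\ell_c}$. By (2.1) and Gaussian integration by parts,
$$W_k=\delta_k/s_k,\qquad s_k:=\int F_k'\,d\pi=\langle F_k,x\rangle .$$

**Theorem 4.1.** *The critical level $\ell_c$ is unique, and $\mathbb P_\ell(C_k)$ tends to $0$ for $\ell<\ell_c$ and to $1$ for $\ell>\ell_c$. For every $t\in\mathbb R$, the functions $F_k^{\ell_c+tW_k}$ converge in $L^2(\pi)$ to a limit $F^{(t)}$. Hence*
$$\mathbb P_{\ell_c+tW_k}(C_k)\to\int F^{(t)}d\pi .$$
*Exactly one of the following holds.*

* **(LR)** *$F_k$ converges to a long-range fixed point $F_\star$. Then $W_k\sim c\lambda^{-k}$ for some $c>0$, and $F^{(t)}=F_\star(\cdot+t/s_\star)$ with $s_\star=\langle F_\star,x\rangle>0$.*
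* **(SR)** *$F_k$ converges to $F_\star=p_\star$. Then $\lambda\ge\zeta$, $W_{k+1}/W_k\to1/\zeta$, and $F^{(t)}$ is the constant $\Psi_0(t)$. If $\lambda>\zeta$, then $W_k\sim c\zeta^{-k}$ for some $c>0$.*

Fix $\varepsilon_0>0$ so small that $\varepsilon_0<\bar F<1-\varepsilon_0$ on $\mathcal C$. The *correlation length* is $\xi(\ell)=L^{k(\ell)}$, where $k(\ell)$ is the first $k$ with $\mathbb P_\ell(C_k)\notin[\varepsilon_0,1-\varepsilon_0]$.

**Corollary 4.2.** *As $\ell\to\ell_c$, we have $W_{k(\ell)}\asymp|\ell-\ell_c|$. In particular, $\xi(\ell)\asymp|\ell-\ell_c|^{-2/a}$ in case (LR), and $\xi(\ell)\asymp|\ell-\ell_c|^{-\nu_0}$ in case (SR) with $\lambda>\zeta$.*

*Proof.* By Theorem 4.1 and monotonicity in $\ell$, there are $0<t_1<t_2$ with the following property for large $k$. The probability $\mathbb P_\ell(C_k)$ lies in $[\varepsilon_0,1-\varepsilon_0]$ if $|\ell-\ell_c|\le t_1W_k$, and outside it if $|\ell-\ell_c|\ge t_2W_k$. By continuity, $k(\ell)\to\infty$ as $\ell\to\ell_c$. Finally, $W_{k+1}/W_k$ has a limit in $(0,1)$. ∎

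Two lemmas handle case (SR).

**Lemma 4.3.** *Suppose that $F_k\to p_\star$, and put $v_k=F_k-p_\star$. Then $\lambda\ge\zeta$, $v_k/s_k\to x$ in every $L^q(\pi)$ with $q<\infty$, and*
$$s_{k+1}=\frac\zeta\lambda\,s_k\,(1+O(s_k)).\tag{4.1}$$

*Proof.* The derivatives $u_k=F_k'>0$ satisfy
$$\lambda u_{k+1}=P(f'(F_k)u_k).\tag{4.2}$$
Given $\varepsilon>0$, take $K=[-R,R]$ with $R$ so large that $P\mathbf 1_K\ge1-\varepsilon$ on $K$. This is possible because $\lambda>1$. For large $k$ we have $f'(F_k)\ge\zeta-\varepsilon$ on $K$, so
$$\lambda\min_Ku_{k+1}\ge(\zeta-\varepsilon)(1-\varepsilon)\min_Ku_k .$$
Hence
$$\liminf s_k^{1/k}\ge\zeta/\lambda .\tag{4.3}$$
Since $s_k=\langle F_k,x\rangle\to0$, we get $\lambda\ge\zeta$.

Let $r_k=\|u_k-s_k\|$. By Lemma 2.1, $\varepsilon_k=\|D\mathcal R(F_k)-\zeta P\|\to0$. Equation (4.2) gives
$$|\lambda s_{k+1}-\zeta s_k|\le\varepsilon_k(s_k+r_k),\qquad \lambda r_{k+1}\le\frac\zeta\lambda r_k+\varepsilon_k(s_k+r_k).$$
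If $r_k>s_k$ for all large $k$, then $\limsup s_k^{1/k}\le\limsup r_k^{1/k}\le\zeta/\lambda^2$, contrary to (4.3). So $r_k\le s_k$ for arbitrarily large $k$. For such $k$,
$$\frac{r_{k+1}}{s_{k+1}}\le\frac{(\zeta/\lambda)\,r_k/s_k+2\varepsilon_k}{\zeta-2\varepsilon_k}.$$
Thus the inequality $r_k\le s_k$ persists, $r_k/s_k\to0$, and $s_{k+1}/s_k\to\zeta/\lambda$.

By (4.2), $0\le u_k\le C^iP^iu_{k-i}$. Hypercontractivity, with $i$ large and fixed, bounds $u_k/s_k$ in any given $L^q$. By interpolation, $u_k/s_k\to1$ in every $L^q$. The Poincaré inequality then gives $\|v_k-\bar v_k-s_kx\|_q=o(s_k)$.

Taylor's formula gives $\bar v_{k+1}=\zeta\bar v_k+O(\bar v_k^2+s_k^2)$. So for some $\zeta'>1$ and all large $k$,
$$\zeta'|\bar v_k|\le|\bar v_{k+1}|+Cs_k^2 .$$
Iterating, and using $\bar v_k\to0$ and $\lim s_{k+1}/s_k\le1$, we find $\bar v_k=O(s_k^2)$. Therefore $v_k/s_k\to x$ in $L^q$. Finally,
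$$\lambda s_{k+1}-\zeta s_k=\int(f'(F_k)-\zeta)u_k\,d\pi=O(\|v_k\|\,\|u_k\|)=O(s_k^2).\qquad∎$$

**Lemma 4.4.** *Let $G\in\mathcal M$ vary with $n\to\infty$, so that $\zeta^n(G-p_\star)$ is bounded in $L^2(\pi)$ and its mean tends to $t$. Then $\mathcal R^nG\to\Psi_0(t)$ in $L^2(\pi)$.*

*Proof.* Put $e_i=\zeta^{n-i}(\mathcal R^iG-p_\star)$. By Lemma 2.1,
$$e_{i+1}=Pe_i+O\big(\zeta^{-\gamma(n-i)}\|e_i\|^{1+\gamma}\big).$$
At $i_0=\lfloor n/2\rfloor$ this gives $e_{i_0}=P^{i_0}e_0+o(1)=t+o(1)$.

The constants $c_i=\Psi_0(t\zeta^{i-n})$ form an orbit of $\mathcal R$, and $f'(c_i)=\zeta+O(\zeta^{i-n})$. Let $d_i=\zeta^{n-i}\|\mathcal R^iG-c_i\|$. Then $d_{i_0}=o(1)$. While $d_i\le1$, Lemma 2.1 gives $d_{i+1}\le(1+C\zeta^{-\gamma(n-i)})d_i$. The product of these factors is bounded, so $d_n=o(1)$. ∎

*Proof of Theorem 4.1.* Fix any critical level $\ell_c$. By Theorem 3.1, $F_k$ converges to a long-range fixed point or to $p_\star$. In the first case the convergence is uniform and $s_k\to s_\star$, so the assertions of (LR) follow from (2.1).

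In the second case, the assertions about $\lambda$ and $W_k$ follow from Lemma 4.3. To identify $F^{(t)}$, let $j$ be the largest integer with $\delta_j\ge W_k$, and put $n=k-j$. Both $j$ and $n$ tend to infinity, and $n=O(\log(1/s_k))$.

We claim that $\sum_{i=j}^{k-1}s_i\to0$. If $\lambda>\zeta$, this holds because $(s_i)$ is summable. If $\lambda=\zeta$, then (4.1) gives $1/s_i=1/s_k+O(n)$ for $j\le i\le k$, and the sum is $O(ns_k)=o(1)$. By (4.1), therefore,
$$\zeta^ns_j\sim\lambda^ns_k=\delta_j/W_k\in[1,\lambda).$$

Let $y=tW_k/\delta_j$, which is bounded. By (2.1), $F_k^{\ell_c+tW_k}=\mathcal R^nG$ with $G=F_j(\cdot+y)$. Bounded translations map $L^4(\pi)$ boundedly into $L^2(\pi)$, so Lemma 4.3 gives
$$G-p_\star=s_j(x+y+o(1))\quad\text{in }L^2(\pi).$$
Lemma 4.4 now yields $F^{(t)}=\Psi_0(t)$.

In both cases $W_k\to0$, and $\int F^{(t)}d\pi$ tends to $0$ and $1$ as $t\to-\infty$ and $t\to\infty$. Monotonicity in $\ell$ gives the limits of $\mathbb P_\ell(C_k)$ for $\ell\ne\ell_c$. In particular, no other level is critical. ∎

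## 5 The extended Harris criterion

**Theorem 5.1.** *Let the seed satisfy (H).*

a) *Relevance. If $a\nu_0<2$, then (LR) holds for every $\tau>0$ and every noise.*

b) *Irrelevance. If $a\nu_0>2$ and the noise has no atoms, then (SR) holds for all sufficiently small $\tau$.*

*Proof.* Part a) holds because (SR) forces $\lambda\ge\zeta$.

For b), write $\operatorname{sd}(F)=\|F-\bar F\|$. Lemma 2.1, applied at the constant $\bar F$, gives
$$\operatorname{sd}(\mathcal RF)\le\lambda^{-1}f'(\bar F)\operatorname{sd}(F)+C\operatorname{sd}(F)^{1+\gamma}.$$
By compactness, an element of $\mathcal C$ with small $\operatorname{sd}$ is close to $p_\star$. Since $\zeta<\lambda$, there are $\varepsilon>0$ and $\vartheta<1$ such that $\operatorname{sd}(\mathcal RF)\le\vartheta\operatorname{sd}(F)$ whenever $F\in\mathcal C$ and $\operatorname{sd}(F)<\varepsilon$. The orbit of such an $F$ converges to $p_\star$.

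The distribution function of $\eta$ is uniformly continuous. So $\sup_\ell\operatorname{sd}(F_0^\ell)\to0$ as $\tau\to0$, which proves b). ∎

The next result shows that strong correlations can make the transition sharper than in Bernoulli percolation.

**Theorem 5.2.** *There are seeds and exponents $a$, with $a\nu_0$ arbitrarily large, such that (LR) holds for every noise once $\tau$ is large enough. For these models $\nu=2/a<\nu_0$.*

*Proof.* Fix $\lambda\ge2$. The four-edge diamond has crossing function $f_0(p)=2p^2-p^4$. Its fixed point is $p_0=(\sqrt5-1)/2$, and $f_0'(p_0)=6-2\sqrt5<2$.

For $0<r<1$, let $D_r$ consist of $\lfloor r^{-n}\rfloor$ parallel paths of length $n$. Its crossing function is $g_r(p)=1-(1-p^n)^{\lfloor r^{-n}\rfloor}$. As $n\to\infty$, $g_r\to\mathbf 1_{\{p>r\}}$ and $g_r'\to0$, uniformly away from $r$.

Put the four-edge diamond in series with $D_{p_0-\varepsilon}$, and put the result in parallel with $D_{p_0+\varepsilon}$. For large $n$ this seed satisfies (H), with $L=n$ and
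$$f=1-(1-f_0\,g_{p_0-\varepsilon})(1-g_{p_0+\varepsilon}).$$
Near $p_0$, $f\to f_0$ in $C^1$, so $p_\star\to p_0$ and $\zeta\to6-2\sqrt5$. Also $\int_0^1|f-\mathbf 1_{\{p>p_0\}}|\le3\varepsilon$ for large $n$. Hence, for large $n$,
$$|\hat f(p)-(p-p_0)_+|\le3\varepsilon,\qquad \mathcal J(p_\star)\ge p_0^2/2-4\varepsilon .$$

Let $V=\mathbf 1_{[y,\infty)}$, and let $\varphi$ be the Gaussian density. Then
$$\int(PV-p_0)_+\,d\pi\ge|V|_P^2-p_0\bar V,\qquad |V|_P^2\ge\bar V^2+\varphi(y)^2/\lambda,$$
where the second bound comes from the Hermite expansion of $V$. It follows that
$$\mathcal J(V)\le\frac{p_0^2}2-\frac{(\bar V-p_0)^2}2-\frac{\varphi(y)^2}{2\lambda}+3\varepsilon\le\frac{p_0^2}2-c_\lambda+3\varepsilon,$$
with $c_\lambda>0$ independent of $y$, $n$ and $\varepsilon$.

Choose $\varepsilon<c_\lambda/8$, then $n$ large, and set $a=2\log\lambda/\log n$. Every such step function has $\mathcal J(V)\le\mathcal J(p_\star)-\varepsilon$. For every $\ell$,
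$$\|V_0^\ell-\mathbf 1_{[-\ell/\tau,\infty)}\|^2\le\mathbb E\min(1,|\eta|/\tau).$$
So $\mathcal J(V_0^{\ell_c})<\mathcal J(p_\star)$ for large $\tau$. As $\mathcal J$ does not increase along the orbit, (SR) is impossible.

Finally, $a\nu_0=2\log\lambda/\log\zeta$, where $\zeta<2$ and $\lambda$ is arbitrary. ∎

## 6 Universality on diamond lattices

In this section the seed is a diamond, so $f(p)=1-(1-p^L)^M$. The choice $M=L^{d-1}$ is the Migdal–Kadanoff approximation of $\mathbb Z^d$.

**Theorem 6.1.** *For every diamond, every $\tau>0$ and every noise, the following hold.*

a) *If $a\nu_0<2$, there is exactly one long-range fixed point $F_\star$. The spectrum of $D\mathcal R(F_\star)$ consists of the simple eigenvalue $\lambda$ and a compact subset of $[0,1)$. The critical orbit converges to $F_\star$ exponentially fast.*

b) *If $a\nu_0\ge2$, there is no long-range fixed point, so (SR) holds.*

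c) *If $a\nu_0=2$, then $W_k\sim\tau\sqrt{2\kappa k}\,\zeta^{-k-1}$, where $\kappa=-\frac12(\log f'(\Psi_0))''(0)>0$.*

Together with Corollary 4.2, this gives the three formulas for $\xi$ in Section 1.1.

For $n\ge2$ and $t<0$, let $\Lambda_n(t)=\log(1-(1-e^t)^n)$. Since
$$\Lambda_n'(t)=n\Big/\sum_{i=0}^{n-1}(1-e^t)^{-i},$$
we have $\Lambda_n'>0$ and $\Lambda_n''<0$. For a diamond,
$$\log f(p)=\Lambda_M(L\log p),\qquad \log(1-f(p))=M\Lambda_L(\log(1-p)),\tag{6.1}$$
$$\log f'(p)=\log(ML)+(L-1)\log p+(M-1)\Lambda_L(\log(1-p)).\tag{6.2}$$

In the next two lemmas, $F$ is a long-range fixed point, $V=f(F)$ and $A=D\mathcal R(F)$. Differentiating $F=PV$ gives $AF'=\lambda F'$. As $F'>0$, (A2) shows that $\lambda$ is the top eigenvalue of $A$. Consequently, for bounded positive $g$,
$$\lambda^{-n}A^ng\to c(g)F'\quad\text{pointwise, with }c(g)>0.\tag{6.3}$$

**Lemma 6.2.** *The densities $F'$ and $V'$ are log-concave.*

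*Proof.* By (6.1), $pf'(p)/f(p)$ is decreasing. If $g/F$ is positive and nonincreasing, then so is $f'(F)g/f(F)$. By (A2), so is
$$P(f'(F)g)/P(f(F))=Ag/F.$$
Start from $g=F$ and use (6.3). We find that $F'/F$ is nonincreasing, so $F$ is log-concave.

Similarly, $(1-p)f'(p)/(1-f(p))$ is increasing, so $A$ preserves the property that $g/(1-F)$ is positive and nondecreasing. Hence $1-F$ is log-concave.

By (6.2), $f'(F)$ is log-concave. So $A$ preserves log-concavity, by (A1). Applying (6.3) to $g=1$ shows that $F'$ is log-concave, and then so is $V'=f'(F)F'$. ∎

**Lemma 6.3.** *We have $\lambda<\zeta$, and the second eigenvalue $\omega$ of $A$ is smaller than $1$.*

*Proof.* Define $I$ on $(0,1)$ by $I(V(x))=V'(x)$. Its derivative at $V(x)$ is $V''(x)/V'(x)$. This is nonincreasing by Lemma 6.2, and it is not constant because $V'$ is a probability density. So $I$ is concave and not affine. Jensen's inequality gives
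$$\lambda F'=P(V')=P(I(V))<I(PV)=I(F).$$
At the point $x_0$ with $F(x_0)=p_\star$ we also have $V(x_0)=p_\star$. There the right side equals $V'(x_0)=\zeta F'(x_0)$. Thus $\lambda<\zeta$.

Gaussian integration by parts gives $P(xg)=\lambda^{-1}xPg+\sigma^2P(g')$. Taking $g=V'$, we obtain
$$A(xF')=xF'+(\lambda^2-1)F''.$$
Let $\psi$ be the second eigenfunction, with the sign that makes $\psi/F'$ strictly increasing. Let $(\cdot,\cdot)$ be the inner product of $L^2(f'(F)\pi)$, for which $A$ is self-adjoint. Then
$$(\omega-1)\,(xF',\psi)=(\lambda^2-1)\,(F'',\psi).$$
Under the measure $(F')^2f'(F)\pi$, the increasing function $\psi/F'$ has mean zero. The function $x$ is increasing, while $F''/F'$ is nonincreasing and nonconstant. Hence $(xF',\psi)>0>(F'',\psi)$, and $\omega<1$. ∎

*Proof of Theorem 6.1.* Part b) follows from Lemma 6.3.

*Part a).* Theorem 5.1 gives existence. By Lemma 6.3, every long-range fixed point has the stated spectrum, and (A3) gives the exponential rate. It remains to prove uniqueness.

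Let $F$ and $\tilde F$ be long-range fixed points. For $t\in[0,1]$, consider the model with $\tau=1$ whose noise has distribution function $(1-t)f(F)+tf(\tilde F)$. Let $F_\star^t$ be the limit of its critical orbit. Then $F_\star^0=F$ and $F_\star^1=\tilde F$, so it suffices to show that $t\mapsto F_\star^t$ is locally constant.

Fix $t_0$ and write $F_\star=F_\star^{t_0}$. By (A3), the local stable manifold of $F_\star$ is the zero set of a $C^1$ function $h$ with $Dh(F_\star)F_\star'\ne0$. For a small $y_0>0$, the translates $F_\star(\cdot+y)$ with $|y|\le y_0$ lie in the domain of $h$, and $h$ has opposite signs at $y=\pm y_0$. The same is true for every $G\in\mathcal M$ that is continuous and uniformly close to $F_\star$. So some translate of such a $G$ lies on the stable manifold.

Take $k$ large and then $t$ near $t_0$. Let $G$ be the $k$-th function in the orbit of model $t$, at the critical level of model $t_0$. It is uniformly close to $F_\star$. By (2.1), model $t$ has a level whose orbit converges to $F_\star$. This level is critical, and the critical level is unique. Hence $F_\star^t=F_\star$.

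*Part c).* Here $\lambda=\zeta$, and Lemma 4.3 applies with $s_{k+1}/s_k\to1$. Write
$$f(p_\star+v)=p_\star+\zeta v+A_2v^2+A_3v^3+O(v^4),$$
and decompose $v_k=\bar v_k+s_kx+\tilde v_k$, with $\tilde v_k$ orthogonal to $1$ and $x$. Since $v_k/s_k\to x$ in every $L^q$,
$$\bar v_{k+1}=\zeta\bar v_k+(A_2+o(1))s_k^2,\qquad \tilde v_{k+1}=\zeta P\tilde v_k+\zeta^{-2}A_2s_k^2(x^2-1)+o(s_k^2).$$
Solve the first recursion backwards from infinity. Solve the second forwards, using that $\zeta P$ has norm $1/\zeta$ on the orthogonal complement of $1$ and $x$. This gives
$$\frac{\bar v_k}{s_k^2}\to-\frac{A_2}{\zeta-1},\qquad \frac{\tilde v_k}{s_k^2}\to\frac{A_2}{\zeta^2-\zeta}(x^2-1)\quad\text{in }L^2(\pi).$$
Now
$$\langle v_k^2,x\rangle=2s_k\langle x^2,\bar v_k+\tilde v_k\rangle+O\big(\|\bar v_k+\tilde v_k\|\,\|\bar v_k+\tilde v_k\|_4\big),$$
and the error is $o(s_k^3)$. Therefore
$$s_{k+1}=\zeta^{-1}\langle f(F_k),x\rangle=s_k+\Big(\frac{3A_3}\zeta+\frac{2A_2^2(2-\zeta)}{\zeta^2(\zeta-1)}+o(1)\Big)s_k^3 .$$

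The equation for $\Psi_0$ gives $\Psi_0(t)=p_\star+t+A_2t^2/(\zeta^2-\zeta)+O(t^3)$. Substituting, we see that the constant in the bracket is the coefficient of $t^2$ in $\log f'(\Psi_0(t))$. That is, it equals $-\kappa$.

To see that $\kappa>0$, put $g_1=\log\Psi_0$ and $g_2=\log(1-\Psi_0^L)$. Then
$$g_1(\zeta t)=\Lambda_M(Lg_1(t)),\qquad g_2(\zeta t)=\Lambda_L(Mg_2(t)).$$
Differentiating the first identity twice at $0$ gives $(\zeta^2-\zeta)g_1''(0)=L^2\Lambda_M''(Lg_1(0))\,g_1'(0)^2<0$. In the same way, $g_2''(0)<0$. By (6.2),
$$-2\kappa=(L-1)g_1''(0)+(M-1)g_2''(0)<0.$$

So $s_{k+1}^{-2}-s_k^{-2}\to2\kappa$, and $W_k=\delta_k/s_k$ has the stated asymptotics. ∎

## 7 Arm exponent and scaling relation

We return to a general seed. The Benjamini–Schramm limit $G_\infty$ is a union of nested blocks $B_0\subset B_1\subset\cdots$, where $B_0$ is the root edge. The positions of $B_j$ in $B_{j+1}$ are independent and uniform [1, Section 5]. The field extends to $G_\infty$ by consistency, and probabilities below also average over the positions.

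Let $\mathsf A_k$ be the event that the root edge is open and is joined inside $B_k$ to a terminal of $B_k$. Let $\theta(\ell)$ be the probability that the root edge is open and its cluster is infinite. Put $\nu=2/a$ in case (LR) and $\nu=\nu_0$ in case (SR).

**Theorem 7.1.** *There is $\alpha_1\in(0,\infty)$, determined by the seed, $a$ and $F_\star$, with the following properties.*

a) *$\mathbb P_{\ell_c}(\mathsf A_k)=L^{-\alpha_1k+o(k)}$, and in particular $\theta(\ell_c)=0$. In case (SR), $\alpha_1$ is the Bernoulli one-arm exponent.*

b) *As $\ell\downarrow\ell_c$, $\theta(\ell)=(\ell-\ell_c)^{\beta+o(1)}$ with $\beta=\alpha_1\nu$.*

c) *If $\int_0^1f>1/2$, there is $c>0$, depending only on the seed, such that $\alpha_1\ge c$ for all small $a$. Hence $\beta\ge2c/a$.*

**Remark 7.2.** Part c) applies to the diamond with $L=2$ and $M=4$, which corresponds to three dimensions. There $\int_0^1f=187/315$.

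Let $S_j$ be the set of terminals of $B_j$ joined to the root edge inside $B_j$, with $S_j=\emptyset$ if the root edge is closed. If $S_j\neq\emptyset$, then $B_j$ is crossed exactly when $S_j$ contains both terminals. So $S_{j+1}$ is determined by $S_j$, the position of $B_j$, and the crossings of the $N-1$ siblings of $B_j$.

Let $Q(p)$ be the resulting transition matrix on the three nonempty states, when the siblings are crossed independently with probability $p$. Each entry is a polynomial that vanishes identically or is positive on $(0,1)$. By (H), the row of the state "both terminals" is positive. Let $\mathbf e$ be the basis vector of that state.

From any state, two steps with parameters $p,p'$ lead to $\emptyset$ with probability at least
$$\chi(p,p')=N^{-2}\big((1-p)(1-p')\big)^{N-1}.\tag{7.1}$$
Indeed, some edge $e$ of the seed has an endpoint that is not a terminal. Suppose it is the tail, the other case being symmetric. Let no sibling be crossed in either step. A first position adjacent to $a_1$ leaves at most the first terminal in the state, and a second position $e$ then empties it.

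By reversibility, $Y_j=X_{B_j}$ is a stationary Markov chain with transition operator $P$. Given this chain, the siblings of $B_j$ are crossed independently with probability $F_j(Y_{j+1})$. On $L^2(\pi;\mathbb R^3)$, define the compact operators $T_Fg=P(Q(F)g)$. Then
$$\mathbb P_\ell(\mathsf A_k)=\big\langle V_0^\ell\,\mathbf e,\ T_{F_0^\ell}\cdots T_{F_{k-1}^\ell}\mathbf 1\big\rangle.\tag{7.2}$$
Write $T=T_{F_\star}$, and let $\rho$ be its spectral radius.

**Lemma 7.3.** *We have $0<\rho<1$. For every $\varepsilon\in(0,\rho)$ there are a neighborhood $\mathcal U$ of $F_\star$ in $\mathcal M$, a constant $C$ and a nonzero function $\phi\ge0$ such that, for all $H_1,\dots,H_n\in\mathcal U$,*
$$\|T_{H_1}\cdots T_{H_n}\|\le C(\rho+\varepsilon)^n,\qquad T_{H_1}\cdots T_{H_n}\mathbf 1\ge(\rho-\varepsilon)^n\phi .$$

*Proof.* Let $K=[-R,R]$. Since $T(\mathbf 1_K\mathbf e)\ge c\mathbf 1_K\mathbf e$, we have $\rho>0$. Write $|\cdot|$ for the maximum norm on $\mathbb R^3$. By (7.1),
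$$|T^2g(x)|\le\mathbb E\big[\big(1-\chi(F_\star(Y_1),F_\star(Y_2))\big)\,|g(Y_2)|\ \big|\ Y_0=x\big].\tag{7.3}$$
Integrating this against $\pi$ for an eigenfunction shows that every eigenvalue has modulus less than $1$. So $\rho<1$.

The proof of Lemma 2.1 shows that $F\mapsto T_F$ is norm continuous. In an equivalent norm, $\|T\|\le\rho+\varepsilon/2$, and the upper bound follows.

As $R\to\infty$, $\mathbf 1_KT\mathbf 1_K\to T$ in norm. By (A4), for large $R$ this operator has an eigenfunction $\phi\ge0$ with eigenvalue at least $\rho-\varepsilon/2$. It is bounded and supported in $K$, and we normalize it so that $\phi\le\mathbf 1$. For $H\in\mathcal M$ near $F_\star$, we have $Q(H)\ge(1-\varepsilon/2)Q(F_\star)$ entrywise on $K$. Hence $T_H\phi\ge(\rho-\varepsilon)\phi$. ∎

*Proof of Theorem 7.1.* Put $\alpha_1=-\log\rho/\log L$. Fix $\varepsilon$ and take $\mathcal U$ from Lemma 7.3. By Theorem 4.1 and monotonicity, there are $t_1>0$ and $j_0\ge1$ such that $F_j^\ell\in\mathcal U$ whenever $j\ge j_0$ and $0\le\ell-\ell_c\le t_1W_j$. We may assume that $W_j$ decreases for $j\ge j_0$.

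For $\ell$ near $\ell_c$, the first $j_0$ factors in (7.2) cost only constants, because the row of $\mathbf e$ is positive. So, for $k\ge j_0$ and $0\le\ell-\ell_c\le t_1W_k$,
$$c(\rho-\varepsilon)^k\le\mathbb P_\ell(\mathsf A_k)\le C(\rho+\varepsilon)^k.\tag{7.4}$$
Taking $\ell=\ell_c$ gives the exponent in a), and $\theta(\ell_c)=0$ because $\theta(\ell)\le\mathbb P_\ell(\mathsf A_k)$. In case (SR), $T=P\otimes Q(p_\star)$. Then $\rho$ is the spectral radius of $Q(p_\star)$, which is the Bernoulli decay rate.

For b), let $k$ be the last index with $\ell-\ell_c\le t_1W_k$. Then $L^k=(\ell-\ell_c)^{-\nu+o(1)}$. Suppose that $\mathsf A_k$ occurs, that $B_k$ is crossed, and that all siblings of $B_j$ are crossed for every $j\ge k$. Then the root is joined to both terminals of every $B_j$ with $j\ge k$, so its cluster is infinite. Applying (A5) conditionally on the positions gives
$$\mathbb P_\ell(\mathsf A_k)\ \ge\ \theta(\ell)\ \ge\ \mathbb P_\ell(\mathsf A_k)\,\mathbb P_\ell(C_k)\prod_{j\ge k}\mathbb P_\ell(C_j)^{N-1}.$$
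Each crossing probability here is at least $\varepsilon_0$. By Theorem 4.1, a bounded number of steps after $k$ the function $F_j^\ell$ enters the neighborhood of $1$ where convergence is geometric. So the product is bounded below uniformly in $\ell$, and b) follows from (7.4).

For c), take $a$ small, so that (LR) holds, and write $\int_0^1f=\frac12+2c_0$. Let $U,U'$ be independent with distribution function $f(F_\star)$. The fixed point equation gives
$$\mathbb P(U'\le U/\lambda+\sigma Z)=\mathbb E\,F_\star(U)=\int_0^1pf'(p)\,dp=\tfrac12-2c_0.$$
By symmetry, $\mathbb P(U'\le U+\sigma Z)=\frac12$. Condition on $U,U'$, and use $1-1/\lambda\le\sigma^2$ and that the density of $Z$ is at most $1$. This gives
$$2c_0\le\mathbb E\min(1,\sigma U_+)\le c_0+\mathbb P(U>c_0/\sigma).$$
Hence $F_\star\le f^{-1}(1-c_0)<1$ on $(-\infty,R]$, where $R=c_0/\sigma$.

If at most $n/2$ of $Y_1,\dots,Y_{2n}$ exceed $R$, then at least $n/2$ of the pairs $(Y_{2i-1},Y_{2i})$ lie below $R$. Otherwise $\sum_jY_j^2\ge nR^2/2$. The covariance matrix of $(Y_1,\dots,Y_{2n})$ has trace $2n$ and norm at most $4/\sigma^2$, so
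$$\mathbb E\exp\Big(\frac{\sigma^2}{16}\sum_jY_j^2\Big)\le e^{\sigma^2n/4}.$$
Iterating (7.3) and using Markov's inequality, we get
$$\langle\mathbf 1,T^{2n}\mathbf 1\rangle\le3(1-c_1)^{n/2}+3\exp\big(-n(c_0^2/32-\sigma^2/4)\big),$$
where $c_1>0$ depends only on the seed. Since $\sigma\to0$ as $a\to0$, Lemma 7.3 shows that $\rho$ stays bounded away from $1$. ∎

## 8 Open problems

1. **General seeds.** Classify the long-range fixed points. In particular, decide whether all sufficiently weak disorders lead to the same one when $a\nu_0<2$.

2. **Other dependent models.** Treat the free field of the graph Laplacian, and random interlacements, on transient hierarchical lattices. A block then depends on the data at both of its terminals, and we do not know a Lyapunov function.

3. **Spin systems.** Extend Theorem 6.1 to Ising and Potts models with correlated couplings.

## A Auxiliary results

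**(A1) The Mehler operator.** $P$ is compact and self-adjoint on $L^2(\pi)$. The Hermite polynomial of degree $n$ is an eigenfunction with eigenvalue $\lambda^{-n}$. Moreover, $(Pg)'=\lambda^{-1}P(g')$. Nelson's hypercontractive inequality states that $\|Pg\|_{q'}\le\|g\|_q$ when $q'-1\le\lambda^2(q-1)$. By Prékopa's theorem, $P$ preserves log-concavity. The Gaussian Poincaré inequality states that $\|g-\bar g\|_q\le C_q\|g'\|_q$ for $1\le q<\infty$.

**(A2) Total positivity** (Gantmacher–Krein; see [10]). If $g_2>0$ and $g_1/g_2$ is monotone, then $Pg_1/Pg_2$ is monotone in the same direction.

If $g$ is bounded, continuous and positive, then $A=P(g\,\cdot)$ is compact and self-adjoint on $L^2(g\pi)$. Its nonzero spectrum is the same there as on $L^2(\pi)$, and consists of simple positive eigenvalues. The first eigenfunction is positive, and the ratio of the second to the first is strictly monotone.

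Indeed, the kernel of $A$ is $e^{cxy}$, with $c>0$, times positive functions of $x$ and of $y$. So all its minors on ordered tuples are positive, and the Perron–Frobenius–Jentzsch theorem applies to every exterior power of $A$.

**(A3) Stable manifolds** [15, Section 6]. Consider a fixed point of a $C^1$ map of a Banach space, not necessarily invertible. Suppose the derivative has one simple eigenvalue of modulus greater than $1$, and the rest of its spectrum lies in the open unit disc. The points whose orbits stay near the fixed point then form a $C^1$ hypersurface, transverse to the expanding eigenvector. Their orbits converge to the fixed point exponentially fast.

**(A4) Positive operators.** The spectral radius is continuous at compact operators. By the Krein–Rutman theorem, a compact positivity-preserving operator on an $L^2$ space with positive spectral radius has a nonnegative eigenfunction whose eigenvalue is that radius.

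**(A5) Positive association.** By the inequalities of Pitt and Harris, events that are increasing in $X$ and decreasing in $\eta$ are positively correlated, because the covariances of $X$ are nonnegative.
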